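\documentclass[reprint,amsmath,amssymb,aps,prapplied]{revtex4-2}
\usepackage[hidelinks]{hyperref}

\begin{document}
\title{Cancelling gain compression in a LINC parametric amplifier with a harmonic flux pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parametric amplifier built on the linear inductive coupler (LINC) has no static Kerr nonlinearity. Wang and Lu recently showed that its power handling is limited by dressed squeezing, which they reduced by lowering the circuit impedance and by arraying. We show that dressed squeezing can be cancelled by adding harmonics to the flux pump, with no change to the circuit or its small-signal response. We find the harmonic amplitudes in closed form. For their circuit at 20\,dB gain, a two-tone pump raises the 1\,dB compression point by 12.7\,dB and the worst in-band third-order intercept by 20\,dB. Three tones raise the compression point by 18.2\,dB. For arbitrary input waveforms, we prove that the power amplified with a given accuracy falls with gain as $G_0^{-3/2}$ under a sinusoidal pump and only as $G_0^{-1/2}$ under a shaped pump, and that no periodic pump improves on the latter law. The results are analytic and hold in the semiclassical rotating-wave model with the full Josephson cosine. An exact intermodulation null survives beyond the rotating-wave approximation.
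\end{abstract}
\maketitle

\section{Introduction}
Josephson parametric amplifiers (JPAs) measure microwave signals with noise near the quantum limit~\cite{caves}. When many readout tones share one amplifier, two further figures of merit matter: the 1\,dB compression point $P_{\rm 1dB}$ and the third-order intercept IIP$_3$, which measures intermodulation distortion (IMD). Both are usually set by the nonlinearity of the junctions.

Progress on these figures has come mainly from circuit design. Arrays dilute the nonlinearity, and a suitable flux bias cancels the static Kerr term~\cite{frattini,sivak,ezenkova}. An rf-SQUID array has reached $P_{\rm 1dB}=-91.2$\,dBm at 20\,dB gain~\cite{kaufman}. Higher-order terms can be balanced by numerical optimization of the static potential~\cite{liu,hougland} or by adding loops~\cite{hua}.

The linear inductive coupler (LINC)~\cite{maiti} is exactly linear when undriven and has been proposed as an amplifier~\cite{yanik}. Wang and Lu~\cite{wang} analyzed the LINC parametric amplifier (LPA) at finite signal power. They traced its compression to dressed squeezing, a decrease of the squeezing rate with photon number. At 20\,dB gain they predicted $P_{\rm 1dB}=-123$\,dBm and IIP$_3=-114$\,dBm for one LINC, and $-97$ and $-88$\,dBm for twenty. Their remedies reduce the phase across each junction, but leave the distortion at a given phase unchanged.

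Extra drive tones have been used against nonlinearity in other settings. Injected signal harmonics reduce IMD in transistor amplifiers~\cite{aitchison}. A second flux tone can compensate the curvature of a SQUID's tuning curve~\cite{krantz}. Closest in spirit, Sameti, Lishman, and Mintert drove higher sidebands of trapped ions to cancel the phonon-number dependence of a gate~\cite{sameti}. Harmonic combs applied to a Josephson element have also been proposed for grid-state Hamiltonians~\cite{kolesnikow} and for operators that are trigonometric in one quadrature and linear in the other~\cite{sellem}.

In this study, we apply this family of ideas to the power handling of the LPA. We find the pump that cancels compression to any prescribed order at finite gain, bound the remaining IMD across the band, and determine the limit that no pump waveform can exceed. To our knowledge these three results are new. All predicted numbers are evaluations of the expressions derived below. We report no simulation or measurement.

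\section{Model of a harmonically pumped LINC amplifier}
We use the Hamiltonian of Ref.~\cite{wang} for $M$ identical LINCs in series,
\begin{equation}
H=4E_Cn^2+\frac{E_L}{2}\theta^2-2M^2E_J\cos\phi_d\cos\frac{\theta}{M},
\end{equation}
with $\phi_d=\pi/2+\phi_{\rm ac}(t)$. The mode has frequency $\omega_L=\sqrt{8E_CE_L}/\hbar$ and is overcoupled to a line at rate $\gamma=\omega_L/Q$. With $\tau=\omega_Lt$, the phase per cell $\vartheta=\theta/M$ obeys
\begin{equation}
\vartheta''+\vartheta+\frac{\vartheta'-2\vartheta_{\rm in}'}{Q}=\frac{w(\tau)}{Q}\sin\vartheta,\label{eom}
\end{equation}
where $w=2Q(E_J/E_L)\sin\phi_{\rm ac}$ and $\vartheta_{\rm out}=\vartheta-\vartheta_{\rm in}$. An input tone of amplitude $a$ carries power $P_0a^2$, with $P_0=\gamma M^2E_L/2$.

We choose the flux so that $w$ contains $N$ harmonics of the usual pump frequency $2\omega_L$,
\begin{equation}
w(\tau)=2\rho\sum_{k=1}^Nb_k\sin2k\tau,\qquad b_1=1.\label{pump}
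\end{equation}
Write $\vartheta=X\sin\tau-Y\cos\tau$ and $X+iY=re^{i\varphi}$. Under the rotating-wave approximation (RWA), with time $s=\gamma t/2$,
\begin{equation}
\dot X=-X+2X_{\rm in}+h_Y,\quad \dot Y=-Y+2Y_{\rm in}-h_X.\label{env}
\end{equation}
Subscripts on $h$ denote derivatives, and (Appendix~\ref{A})
\begin{equation}
h=4\rho\sum_{k=1}^Nb_kJ_{2k}(r)\sin2k\varphi.\label{h}
\end{equation}

The quadratic part of $h$ is $\rho XY$ for every choice of $b_2,\dots,b_N$. The added harmonics therefore leave the small-signal gain, bandwidth, and added noise unchanged. The gain $G_0$ and the ratio $\kappa$ of the two quadrature amplitudes are
\begin{equation}
g_0=\sqrt{G_0}=\frac{1+\rho^2}{1-\rho^2},\qquad\kappa=\frac{1-\rho}{1+\rho}.
\end{equation}

For numerical values we take the circuit of Ref.~\cite{wang}: $E_L/h=2.64$\,THz, $E_J/h=2.29$\,THz, $\omega_L/2\pi=7$\,GHz, and $Q=35$. At $G_0=100$ this gives $\rho=3/\sqrt{11}$ and $\kappa=0.050126$. For $M=1$, $P_0=-89.59$\,dBm.

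\section{Cancellation of higher-order nonlinearities}
The quartic part of $h$ is
\begin{equation}
h_4=\rho\,(c_-X^3Y-c_+XY^3),\qquad c_\mp=\frac{b_2\mp2}{24}.\label{h4}
\end{equation}
For $b_2=0$ this is the dressed squeezing of Ref.~\cite{wang}. Its harmful part is $X^3Y$, which damps the large quadrature $X$ nonlinearly. The second harmonic controls this coefficient directly.

To treat all orders, we consider a tone near band center and keep the signal and idler, as in the harmonic balance of Ref.~\cite{wang}. Let their amplitudes be $\alpha$ and $q\alpha$. The steady state satisfies (Appendix~\ref{B})
\begin{gather}
q=\rho\Phi,\quad a=\frac{\alpha(1-q^2)}{2},\quad\sqrt G=\frac{1+q^2}{1-q^2},\label{hb}\\
\Phi=\frac{4}{q\alpha^2}\sum_{k=1}^Nkb_kJ_k(\alpha)J_k(q\alpha).\label{Phi}
\end{gather}
The gain stays at $G_0$ exactly when $\Phi=1$ at $q=\rho$. Our main design rule is
\begin{equation}
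\boxed{\;b_k=b_k^\star\equiv\frac{\rho^{-k}-\rho^k}{\rho^{-1}-\rho}\;}\label{rule}
\end{equation}
At 20\,dB, $b^\star_{2,3,4}=2.010,\ 3.040,\ 4.101$. With this choice the Bessel addition theorem gives
\begin{gather}
\Phi=\frac{2J_1(\zeta)}{\zeta}-D_N,\quad\zeta^2=\alpha^2(\rho-q)(\rho^{-1}-q),\label{closed}\\
D_N=\frac{4}{q\alpha^2}\sum_{k>N}kb^\star_kJ_k(\alpha)J_k(q\alpha).
\end{gather}
The first term equals one at $q=\rho$ for every $\alpha$. All compression thus comes from the omitted harmonics, and it begins at order $a^{2N}$:
\begin{equation}
\sqrt{\frac{G}{G_0}}=1-\frac{G_0-1}{g_0}\,d_{N+1}\left[\frac{\rho(g_0+1)^2a^2}{4}\right]^N+\cdots,\label{flat}
\end{equation}
where $d_k=kb^\star_k/(k!)^2$. Equation~(\ref{rule}) is the only choice in Eq.~(\ref{pump}) with this property.

Table~\ref{T1} lists the compression points obtained from Eq.~(\ref{closed}). For $N=1$ we find IIP$_3=-113.9$\,dBm, in agreement with Ref.~\cite{wang}, and $P_{\rm 1dB}=-122.1$\,dBm. The latter is 0.9\,dB above the value quoted there, which used a quartic expansion and approximate photon numbers. Measured from our higher baseline, two, three, and four pump tones add 12.7, 18.2, and 21.5\,dB. These steady states are stable within the signal--idler equations.

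\begin{table}[t]
\caption{Single LINC at $G_0=20$\,dB, with powers in dBm. Here $\hat p$ bounds $|\sin\phi_{\rm ac}|$. The IIP$_3$ is the band-center value for $N=1$ and the worst in-band value for $N\ge2$. The power $P_\eta$ of Sec.~\ref{opt} refers to arbitrary inputs, with $\eta=0.075$.}\label{T1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N$&$\hat p$&$P_{\rm 1dB}$&IIP$_3$&$P_\eta$\\\hline
1&0.030&$-122.1$&$-113.9$&$-127.4$ to $-125.2$\\
2&0.090&$-109.4$&$\ge-94.0$&$\ge-114.2$\\
3&0.181&$-104.0$&$\ge-94.0$&$\ge-110.0$\\
4&0.303&$-100.6$&$\ge-94.0$&$\ge-109.1$\\
any pump&&&&$\le-102.7$
\end{tabular}
\end{ruledtabular}
\end{table}

The same pump suppresses IMD. For two tones at band center, the amplitude of the product at $2\omega_1-\omega_2$ is that of the sinusoidally pumped LPA multiplied by
\begin{equation}
1-b_2/b_2^\star.\label{null}
\end{equation}
It vanishes under Eq.~(\ref{rule}). Away from the center the cancellation is partial. For any two tones within $\pm(1-\rho)\gamma/2$ of the center, which is essentially the 3\,dB band ($\pm9.5$\,MHz), Appendix~\ref{C} proves
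\begin{equation}
{\rm IIP}_3\ge99\times{\rm IIP}_3\big|_{N=1,\ \rm center}\qquad(G_0=100).\label{iip}
\end{equation}
These IMD results use Eq.~(\ref{env}) with no harmonic-balance truncation.

\section{Optimization over all pump waveforms}\label{opt}
Multiplexed readout requires linearity for modulated, multi-tone inputs. We therefore consider all inputs with $|X_{\rm in}(s)|,|Y_{\rm in}(s)|\le a$. The ideal amplifier, $h=\rho XY$, keeps the quadratures within
\begin{equation}
A=\frac{2a}{1-\rho},\qquad B=\frac{2a}{1+\rho}.
\end{equation}
We call the LPA \emph{$\eta$-linear at amplitude $a$} if, for every such input and starting from rest, its output quadratures stay within $\eta A$ and $\eta B$ of the ideal ones at all times. Let $P_\eta$ be the supremum of $P_0a^2$ over such amplitudes.

This is a stricter requirement than $P_{\rm 1dB}$. With $\eta=0.075$ it limits the error in the band-center amplitude gain to $4\eta(g_0+1)/\pi=1.05$, which is less than 1\,dB at $g_0=10$. Hence $P_\eta$ is also a lower bound on $P_{\rm 1dB}$ that includes every IMD sideband.

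As $N\to\infty$, Eqs.~(\ref{h}) and (\ref{rule}) sum to
\begin{equation}
h^\star=\rho\,\frac{\sinh\sigma_-X}{\sigma_-}\,\frac{\sin\sigma_+Y}{\sigma_+},\qquad\sigma_\mp=\frac{1\mp\rho}{2\sqrt\rho}.\label{hstar}
\end{equation}
Both $\sigma_-A$ and $\sigma_+B$ equal $a/\sqrt\rho$. The distortion is now governed by the size of the input rather than that of the amplified field. Finite $N$ gives the lower bounds in Table~\ref{T1} (Appendix~\ref{D}). Against the \emph{upper} bound for $N=1$, two tones gain at least 11\,dB and three tones at least 15\,dB.

There is a limit to this improvement. For every periodic pump, $h$ obeys the Helmholtz equation
\begin{equation}
h_{XX}+h_{YY}=-h,\label{helm}
\end{equation}
which the ideal $\rho XY$ does not. If $h_Y$ is made linear along $X$, it must curve along $Y$. Appendix~\ref{D} turns this into the bound
\begin{equation}
\frac{P_\eta}{P_0}\le\frac{(1+\rho)^2/(1-\eta)^2+(1-\rho)^2/\ell^2}{\dfrac{\rho\,(1-\eta-\ell)}{(1-\rho)\,\eta}-1},\label{ceil}
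\end{equation}
valid for any $\ell>0$ that makes the denominator positive. It holds for any number of harmonics, any amplitudes and phases, any dc flux offset, and any pump detuning, provided the target is the resonant amplifier $h=\rho XY$. Taking $\ell=0.15$ gives the last row of Table~\ref{T1}.

At high gain the bound is sharp up to a factor $1+O(\eta)$. Let $P_\eta^{\max}$ be the supremum over pumps. As $G_0\to\infty$,
\begin{equation}
\frac{4\eta-o(1)}{(1+\eta)^3}\le G_0^{1/2}\,\frac{P^{\max}_\eta}{P_0}\le\frac{4\eta+o(1)}{(1-\eta)^3},\label{best}
\end{equation}
whereas the sinusoidal pump of Ref.~\cite{wang} gives
\begin{equation}
\frac{3\eta-o(1)}{(1+\eta)^3}\le G_0^{3/2}\,\frac{P_\eta}{P_0}\le\frac{3\eta+o(1)}{(1-\eta)^3}.\label{sine}
\end{equation}
Pump shaping can therefore gain a factor of about $4G_0/3$, and no more. Reaching this limit requires $N$ to grow with $G_0$, and $Q$ to be large enough that $|\sin\phi_{\rm ac}|\le1$.

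\section{LINC arrays and practical requirements}
The array size enters only through $P_0\propto M^2$, so the benefits of arraying and pump shaping multiply. For $M=20$, every power in Table~\ref{T1} rises by 26.0\,dB.

The two-tone pump needs a phase-locked component at $4\omega_L$, here 28\,GHz. Its tolerances are moderate. By Eq.~(\ref{null}), a 1\% amplitude error still leaves a 20\,dB gain in band-center IIP$_3$. A phase error $\chi$ enters that product only through $b_2\to b_2\cos\chi$, so $8^\circ$ has the same effect (Appendix~\ref{C}).

The flux $\phi_{\rm ac}$ is the arcsine of a multiple of Eq.~(\ref{pump}) and contains weak further harmonics. The order of cancellation depends only on the first $N$ harmonics of $w$. For small flux, $N$ flux tones with slightly corrected amplitudes therefore suffice.

The flux-driven Kerr effect of Ref.~\cite{wang} is second order in the pump. In our fixed basis it is a correction of order $1/Q$ to Eq.~(\ref{env}). Appendix~\ref{E} shows that such corrections do not change the band-center gain at first order. It also shows that, for sufficiently large $Q$, small adjustments of $b_2$ and the dc flux give an exact band-center IMD null in Eq.~(\ref{eom}). Without adjustment, the leading residual is $31\kappa/12Q\approx0.004$ of the sinusoidal-pump product, compared with the worst in-band fraction $0.01$ in Eq.~(\ref{iip}). This last figure is an asymptotic estimate rather than a bound.

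\section{Comparison with other parametric amplifiers}
Table~\ref{T2} compares the 20-LINC array with earlier work. Our entries, like those of Ref.~\cite{wang}, are predictions for an ideal circuit.

\begin{table}[t]
\caption{Power handling near 20\,dB gain, in dBm. The SNAIL values are those compiled in Ref.~\cite{wang}.}\label{T2}
\begin{ruledtabular}
\begin{tabular}{lcc}
Amplifier&$P_{\rm 1dB}$&IIP$_3$\\\hline
SNAIL array, measured~\cite{sivak}&$-102$&$-94$\\
SNAIL array, measured~\cite{ezenkova}&$-97$&--\\
rf-SQUID array, measured~\cite{kaufman}&$-91.2$&--\\
20 LINCs, one tone~\cite{wang}&$-97$&$-88$\\
20 LINCs, two tones&$-83.4$&$\ge-68.0$\\
20 LINCs, three tones&$-77.9$&$\ge-68.0$\\
20 LINCs, four tones&$-74.6$&$\ge-68.0$
\end{tabular}
\end{ruledtabular}
\end{table}

This comparison favors us in two ways. The array of Ref.~\cite{wang} uses large junctions (92\,$\mu$A), and the harmonic pump uses more flux than a sinusoid. Both can be normalized out. Let $E_\Sigma=2M^2E_J$ be the total Josephson energy, and let $\hat p$ be the sum of the harmonic amplitudes of $\sin\phi_{\rm ac}$. Then $P_0=\omega_LE_\Sigma\hat p/(4\rho\sum_kb_k)$, and
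\begin{equation}
\frac{P_{\rm 1dB}}{\omega_LE_\Sigma\,\hat p}=(1.5,\ 9.5,\ 16.7,\ 21.6)\times10^{-4}
\end{equation}
for $N=1,\dots,4$. At equal junctions and equal $\hat p$, the improvement is still 7.9, 10.3, and 11.5\,dB.

The device of Ref.~\cite{kaufman} has 25 junctions of 5.5\,$\mu$A and operates near 6\,GHz, so its $P_{\rm 1dB}/\omega E_\Sigma$ is about $4.4\times10^{-4}$. The sinusoidal LPA cannot reach this value for any $\hat p\le1$. The two-tone LPA exceeds it for $\hat p\gtrsim0.47$, and the three-tone LPA for $\hat p\gtrsim0.27$. Kinetic-inductance amplifiers, which contain no junctions, still handle more absolute power~\cite{parker}.

\section{Conclusion}
We have shown that the dressed squeezing of an LPA depends on the pump waveform and can be cancelled by it. The rule in Eq.~(\ref{rule}) removes one order of compression for each added harmonic. A single added tone improves $P_{\rm 1dB}$ by 12.7\,dB and the in-band IIP$_3$ by 20\,dB. With more tones, the power handling for arbitrary signals changes from $G_0^{-3/2}$ to $G_0^{-1/2}$, which is the best possible scaling for this amplifier.

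The model is semiclassical and assumes a stiff pump, identical junctions, no stray inductance, and no circuit resonance near the odd multiples $3\omega_L,5\omega_L,\dots$. We have not bounded the corrections to the RWA at $Q=35$ rigorously. These effects will matter more as $N$ grows, so the two-tone pump is the natural first experiment.

\appendix
\section{Derivation of the envelope Hamiltonian}\label{A}
Write Eq.~(\ref{eom}) as $\vartheta''+\vartheta=F$ and impose $\vartheta'=X\cos\tau+Y\sin\tau$. Then $X'=F\cos\tau$ and $Y'=F\sin\tau$. Averaging over $\tau$ gives Eq.~(\ref{env}) with
\begin{equation}
h=2\langle w(\tau)\cos(X\sin\tau-Y\cos\tau)\rangle_\tau.
\end{equation}
For each $\tau$ the cosine is a plane wave of unit wave number in $(X,Y)$. This proves Eq.~(\ref{helm}) for any periodic $w$. A pump detuning adds a term $-\delta r^2/2$ to $h$.

Let $E_n=J_n(r)e^{in\varphi}$. Since $\vartheta=r\sin(\tau-\varphi)$, the Jacobi--Anger expansion~\cite{watson} reads $e^{i\vartheta}=\sum_nE_n^*e^{in\tau}$. It gives $h=4\rho\sum_kb_k\,{\rm Im}\,E_{2k}$, which is Eq.~(\ref{h}). Expanding $J_2$ and $J_4$ gives Eq.~(\ref{h4}).

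Now put $\rho=e^{-\lambda}$, so that $b_k^\star=\sinh k\lambda/\sinh\lambda$, $\sigma_-=\sinh(\lambda/2)$, and $\sigma_+=\cosh(\lambda/2)$. Evaluate
\begin{equation}
\cos(r\sin\varphi)=J_0(r)+2\sum_{k\ge1}J_{2k}(r)\cos2k\varphi
\end{equation}
at $\varphi+i\lambda/2$ and take the imaginary part:
\begin{equation}
\sinh(\sigma_-X)\sin(\sigma_+Y)=2\sum_{k\ge1}J_{2k}(r)\sinh k\lambda\,\sin2k\varphi.
\end{equation}
Since $\sinh\lambda=2\sigma_-\sigma_+$, this is Eq.~(\ref{hstar}). The limit $\lambda\to0$ shows that $b_k=k$ gives $h=\rho X\sin Y$. The series for $h$ converges even though that for $w$ does not. Only finite truncations are applied as pumps.

\section{Analysis of gain compression}\label{B}
Take $X_{\rm in}+iY_{\rm in}=ae^{i\psi}$ with $\psi$ rotating slowly, and set
\begin{equation}
X+iY=\alpha_se^{i(\psi+\varphi_s)}+\alpha_ie^{i(-\psi+\varphi_i)}.
\end{equation}
Then $e^{i\vartheta}$ is a product of two Jacobi--Anger series. Averaging over $\psi$ keeps the terms with equal indices, so with $\Theta=\varphi_s+\varphi_i$,
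\begin{equation}
\bar h=4\rho\sum_kb_kJ_k(\alpha_s)J_k(\alpha_i)\sin k\Theta.
\end{equation}
Projecting Eq.~(\ref{env}) on the two components gives
\begin{align}
\dot\alpha_s&=-\alpha_s+2a\cos\varphi_s+\partial_\Theta\bar h/\alpha_s,\nonumber\\
\dot\alpha_i&=-\alpha_i+\partial_\Theta\bar h/\alpha_i,\label{four}\\
\alpha_s\dot\varphi_s&=-2a\sin\varphi_s-\partial_s\bar h,\qquad
\alpha_i\dot\varphi_i=-\partial_i\bar h,\nonumber
\end{align}
where $\partial_{s,i}=\partial/\partial\alpha_{s,i}$. The phase equations are solved by $\varphi_s=\varphi_i=0$. The amplitude equations and $\sqrt G=\alpha_s/a-1$ then give Eqs.~(\ref{hb}) and (\ref{Phi}).

Neumann's addition theorem~\cite{watson}, continued analytically to all $t\ne0$, states
\begin{gather}
\sum_{k=-\infty}^\infty J_k(\alpha_s)J_k(\alpha_i)t^k=J_0(\zeta),\\
\zeta^2=\alpha_s^2+\alpha_i^2-\alpha_s\alpha_i(t+t^{-1}).\nonumber
\end{gather}
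Applying $t\,\partial_t$ yields
\begin{equation}
\sum_{k\ge1}kJ_k(\alpha_s)J_k(\alpha_i)\frac{t^k-t^{-k}}{t-t^{-1}}=\frac{\alpha_s\alpha_i}{2}\frac{J_1(\zeta)}{\zeta}.
\end{equation}
At $t=\rho$ this is Eq.~(\ref{closed}).

The leading term of $D_N$ is $d_{N+1}(q\alpha^2/4)^N$. Together with $\alpha\simeq(g_0+1)a$ and $d\ln\sqrt G/d\ln q=(G_0-1)/g_0$ at $q=\rho$, it gives Eq.~(\ref{flat}). The coefficient $b_k$ first enters $\Phi$ at order $\alpha^{2k-2}$. The flatness conditions are therefore triangular and have a unique solution.

\emph{Compression point.} At $G_0=100$, 1\,dB of compression corresponds to $q=q_-=0.893440$. Consider $q_-\le q\le\rho$ and $\alpha\le\min(N+1,3)$.

For $0<x\le m$, both $J_m(x)$ and $J_m'(x)$ are positive~\cite{watson}, which implies $J_m\le J_{m-1}$. The recurrence relation then gives $xJ_{k+1}/J_k\le x^2/(2k+2-x)\le k-1$ for $k\ge2$ and $x\le k$. Hence
\begin{equation}
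0\le x^2\,(J_k/x)'=(k-1)J_k-xJ_{k+1}\le(k-1)J_k.\label{mono}
\end{equation}
Thus $D_N$ is positive and increases with both amplitudes. The derivative of $2J_1(\zeta)/\zeta$ with respect to $\zeta^2$ lies in $[-1/8,0)$ here, so $\partial_q\Phi\le\alpha^2(b_2^\star-2q)/8<0.26$.

It follows that $q-\rho\Phi$ increases with both $q$ and $\alpha$, and is positive at $q=\rho$. Its root $q(\alpha)$ is unique in this range and decreases with $\alpha$. The gain therefore falls monotonically with $a$. It has dropped by 1\,dB when
\begin{equation}
1-\Phi(\alpha,q_-)=1-q_-/\rho=0.012265.\label{root}
\end{equation}
At $q=q_-$ we have $\zeta^2=0.0023531\,\alpha^2$ and $a^2=0.0101773\,\alpha^2$. The power series of $J_k$ gives
\begin{center}
\begin{tabular}{ccccc}
$N$&$\alpha^2$&$1-2J_1(\zeta)/\zeta$&$D_N$&sum\\\hline
1&0.0548&0.000016&0.012239&0.012255\\
2&1.016&0.000299&0.011940&0.012239\\
3&3.59&0.001056&0.011175&0.012230\\
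4&7.80&0.002293&0.009908&0.012200
\end{tabular}
\end{center}
Each sum is below the value in Eq.~(\ref{root}), and exceeds it when $\alpha^2$ is raised by 0.5\%. This fixes the entries of Table~\ref{T1}.

\emph{Stability.} The Jacobian of Eq.~(\ref{four}) splits into amplitude and phase blocks. The amplitude block has trace $-2+\rho\alpha(q\,\partial_s\Phi+\partial_i\Phi)<-1$ and determinant
\begin{align}
&1-q^2-\rho\alpha\,[2q\,\partial_s\Phi+(1+q^2)\,\partial_i\Phi]\nonumber\\
&\ge1-q^2-\frac{\rho\alpha^2}{8}[(b_2^\star-2)(1+3q^2)+2(1-q)^3].
\end{align}
The inequality drops the contribution of $D_N$, which is positive. The result exceeds $0.14$.

With $W=\rho\alpha_s\alpha_i\Phi$, the phase block has determinant $(1-q^2)\partial_iW/\alpha_i$. It is stable if $\partial_sW$ and $\partial_iW$ are positive. Up to compression, $\Phi>0.98$. By Eq.~(\ref{mono}), $|\alpha_j\partial_j\Phi|\le0.26+\sum_{k>N}(k-1)d_k(q\alpha^2/4)^{k-1}<0.36$ for $j=s,i$. Both derivatives are therefore positive.

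\section{Intermodulation}\label{C}
Take $X_{\rm in}+iY_{\rm in}=a(e^{i\nu_1s}+e^{i\nu_2s})$ and let $\nu_3=2\nu_1-\nu_2$. We assume that $\nu_3$ coincides with no other mixing frequency. To first order, the phasors of $X$ and $Y$ at $\nu_j$ are $x_j$ and $-i\kappa_jx_j$, where
\begin{equation}
x_j=\frac{2a}{1-\rho+i\nu_j},\qquad\kappa_j=\frac{1-\rho+i\nu_j}{1+\rho+i\nu_j}.
\end{equation}
The cubic forces from Eq.~(\ref{h4}) are $\rho(c_-X^3-3c_+XY^2)$ on $X$ and $\rho(c_+Y^3-3c_-X^2Y)$ on $Y$. Their phasors at $\nu_3$ are
\begin{align}
F_X&=\tfrac34\rho\,x_1^2x_2^*\,[c_--c_+\kappa_1(2\kappa_2^*-\kappa_1)],\\
F_Y&=\tfrac34i\rho\,x_1^2x_2^*\,[c_-(2\kappa_1-\kappa_2^*)-c_+\kappa_1^2\kappa_2^*].
\end{align}
The output amplitude at $\nu_3$ is
\begin{equation}
\frac{F_X+i\kappa_3F_Y}{2(1-\rho+i\nu_3)}=\frac{3\rho\,x_1^2x_2^*\,C}{8(1-\rho+i\nu_3)},
\end{equation}
with
\begin{align}
C={}&c_-[1-\kappa_3(2\kappa_1-\kappa_2^*)]\nonumber\\
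&-c_+[\kappa_1(2\kappa_2^*-\kappa_1)-\kappa_1^2\kappa_2^*\kappa_3].
\end{align}
At band center, $C=(1-\kappa^2)^2(b_2-b_2^\star)/24$, which proves Eq.~(\ref{null}). For $b_2=0$ this gives $|C|=(1-\kappa^4)/12$ and ${\rm IIP}_3=P_0/272.25$.

Now take $b_2=b_2^\star$, so that $c_-=\kappa^2c_+$. Write $\kappa_j=\kappa(1+e_j)$, $t_j=\nu_j/(1-\rho)$, and $m_j=(1+t_j^2)^{1/2}$. Then $|e_j|\le(1-\kappa)|t_j|$, $|1+e_j|\le m_j$, and
\begin{align}
C/c_-={}&e_1^2-2e_2^*(1+e_1)\nonumber\\
&+\kappa\kappa_3[2e_2^*(1+e_1)+e_1^2(1+e_2^*)].
\end{align}
For $|t_1|,|t_2|\le1$ we have $|\kappa_3|\le\sqrt{10}\,\kappa$, and therefore
\begin{equation}
\frac{|C|}{m_1m_2}\le c_-(1+\sqrt{10}\,\kappa^2)\,\frac{2(1-\kappa)+(1-\kappa)^2}{\sqrt2}.
\end{equation}
The right side is less than $1.998\,c_-$, and $12c_-=0.0050378$. The linear amplitude gain at $\nu_1$ is
\begin{equation}
\frac{1+\rho^2+\nu_1^2}{|(1+i\nu_1)^2-\rho^2|}\ge\frac{g_0}{m_1\sqrt{1+\kappa^2}}.
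\end{equation}
Equating the linear and third-order outputs and using $m_3\ge1$, the ratio of intercepts in Eq.~(\ref{iip}) is at least
\begin{equation}
\frac{(1-\kappa^4)\,m_1m_2}{12|C|\sqrt{1+\kappa^2}}>99.
\end{equation}

For the phase tolerance, note that Eq.~(\ref{four}) is exact through third order at band center, because the generated sidebands act back only at fifth order. Its steady state obeys
\begin{equation}
2a\alpha_s\sin\varphi_s=-(\alpha_s\partial_s-\alpha_i\partial_i)\bar h.\label{phase}
\end{equation}
A $\cos4\tau$ pump component adds a term proportional to $\alpha_s^2\alpha_i^2\cos2\Theta$ to $\bar h$. This term drops out of Eq.~(\ref{phase}) and affects the amplitudes only at higher order. Only the in-phase part $b_2\cos\chi$ remains.

\section{Bounds for arbitrary inputs}\label{D}
Let $\mathcal B_\pm$ be the rectangle $|X|\le(1\pm\eta)A$, $|Y|\le(1\pm\eta)B$, and consider
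\begin{equation}
|h_Y-\rho X|\le2\eta a,\qquad|h_X-\rho Y|\le2\eta a.\label{crit}
\end{equation}
We first show that strict inequality on $\mathcal B_+$ is sufficient for $\eta$-linearity, and that Eq.~(\ref{crit}) on $\mathcal B_-$ is necessary.

\emph{Sufficiency.} The deviations $\xi,\upsilon$ of $X,Y$ from the ideal response are also the output errors. They obey
\begin{align}
\dot\xi&=-(1-\rho)\xi+(h_Y-\rho X),\nonumber\\
\dot\upsilon&=-(1+\rho)\upsilon-(h_X-\rho Y).
\end{align}
While $|\xi|\le\eta A$ and $|\upsilon|\le\eta B$, the state lies in $\mathcal B_+$. Since $(1-\rho)A=(1+\rho)B=2a$, the flow points strictly inward on the boundary of this error region. The errors never leave it.

\emph{Necessity.} The constant input that holds the state at $z=(X,Y)$ is $u(z)=(X-h_Y,\,Y+h_X)/2$, and $u(0)=0$. Consider a segment from the origin to an interior point of $\mathcal B_-$.

Suppose that both components of $u$ are smaller than $a$ in modulus up to a point $z$ of this segment. The input $u+\dot z/2$ is then admissible for slow enough motion. It steers the state to $z$ and holds it there. The ideal response tends to $(2u_X/(1-\rho),\,2u_Y/(1+\rho))$, so $\eta$-linearity gives Eq.~(\ref{crit}) at $z$.

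Equation~(\ref{crit}) in turn gives $|u_X|\le a(|X|/A+\eta)$ and $|u_Y|\le a(|Y|/B+\eta)$. Both stay bounded away from $a$ on the segment. By continuity, $u$ never reaches the edge of the admissible set, and Eq.~(\ref{crit}) holds on all of $\mathcal B_-$.

\emph{Lower bounds.} Let $y=(1+\eta)a/\sqrt\rho\le1$. On $\mathcal B_+$, Eq.~(\ref{hstar}) gives
\begin{align}
|h^\star_Y-\rho X|&\le\rho|X|\,y^2/2,&|h^\star_X-\rho Y|&\le\rho|Y|\,y^2.
\end{align}
The omitted harmonics are bounded using $\partial_XE_n=(E_{n-1}-E_{n+1})/2$ and $\partial_YE_n=i(E_{n-1}+E_{n+1})/2$. For $k>N$ and $r\le2N+1$, both $J_{2k\pm1}(r)$ are nonnegative, and
\begin{equation}
J_{2k-1}+J_{2k+1}=\frac{4kJ_{2k}}{r}\le\frac{(r/2)^{2k-1}}{(2k-1)!}.
\end{equation}
Let $v=(1+\eta)^2(A^2+B^2)/4$ and $T_k=b^\star_kv^{k-1}/(2k-1)!$. Using also $|\sin m\varphi|\le m|\sin\varphi|$, we find that the LPA is $\eta$-linear if $2\sqrt v\le2N+1$ and
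\begin{align}
\frac{y^2}{2}+\sqrt{1+\kappa^2}\sum_{k>N}T_k&<\frac{\eta(1-\rho)}{\rho(1+\eta)},\label{sufX}\\
y^2+\sum_{k>N}(2k+1)T_k&<\frac{\eta(1+\rho)}{\rho(1+\eta)}.\label{sufY}
\end{align}
For $G_0=100$ and $\eta=0.075$, the right sides are $0.007363$ and $0.147$. Also $y^2=0.0100504\,v$ and $a^2=0.0078667\,v$.

For $N=1,\dots,4$, take $v=0.0215,\ 0.445,\ 1.18,\ 1.45$. The left side of Eq.~(\ref{sufX}) is then $0.007332$, $0.007332$, $0.007297$, and $0.007351$. The left side of Eq.~(\ref{sufY}) is below $0.06$. These values give the lower bounds in Table~\ref{T1}.

\emph{Sinusoidal pump.} For $N=1$, $h_Y(X,0)=8\rho J_2(X)/X$. Necessity requires
\begin{equation}
1-\frac{8J_2(X)}{X^2}\le\frac{\eta(1-\rho)}{\rho(1-\eta)}\quad\text{at }X=(1-\eta)A.
\end{equation}
The left side equals $X^2/12-X^4/384+\cdots$. It increases up to the first zero of $J_3$ and exceeds $0.8$ beyond it. For our parameters this gives $X^2\le0.1031$, or $P_\eta\le-125.2$\,dBm. As $\rho\to1$, where $(1-\rho)\sqrt{G_0}\to1$, this condition and Eq.~(\ref{sufX}) give Eq.~(\ref{sine}).

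\emph{Arbitrary pump.} Let $e=h_Y-\rho X$, including any detuning $\delta$. Equation~(\ref{helm}) implies
\begin{equation}
e_{XX}+e_{YY}+e=-\rho X-\delta Y.
\end{equation}
Integrate this against a product of two triangular weights of unit area. The first is centered at $X_0=(1-\eta-\ell)A$ with half-width $L=\ell A$. The second is centered at $Y=0$ with half-width $R=(1-\eta)B$. Their product is supported in $\mathcal B_-$, where $|e|\le2\eta a$.

The term in $\delta$ vanishes by symmetry. The second derivative of a triangular weight of half-width $L$ consists of three point masses of total absolute weight $4/L^2$. Integration by parts therefore gives
\begin{equation}
\rho X_0\le2\eta a\left(1+\frac{4}{L^2}+\frac{4}{R^2}\right),
\end{equation}
which rearranges to Eq.~(\ref{ceil}). Letting $\rho\to1$ and then $\ell\to0$ gives the upper bound in Eq.~(\ref{best}).

To attain it, let $B_+=(1+\eta)B$, take $b_k=k$, and multiply the pump by $1+B_+^2/4$. This shifts the small-signal gain within the allowed error. As $N\to\infty$, $h$ tends to $\rho(1+B_+^2/4)X\sin Y$, together with its derivatives, uniformly on $\mathcal B_+$. For this limit and small $B_+$,
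\begin{align}
|h_Y-\rho X|&\le\rho|X|\,(B_+^2/4+B_+^4/8),\nonumber\\
|h_X-\rho Y|&\le\rho B_+^3/4.
\end{align}
As $\rho\to1$, both conditions in Eq.~(\ref{crit}) hold strictly for $a^2=K(1-\rho)$ with any fixed $K<4\eta/(1+\eta)^3$. They then hold for a sufficiently large finite $N$, which proves the lower bound in Eq.~(\ref{best}).

\section{Corrections to the rotating-wave approximation}\label{E}
Let $\mu=1/Q$. We allow a dc flux offset, with the pump retuned to the shifted resonance. After rescaling time, this adds $2\mu\rho b_0(\sin\vartheta-\vartheta)$ to the right side of Eq.~(\ref{eom}).

For a constant input $ae^{i\psi}$, seek a periodic solution $\vartheta=\vartheta_1+\vartheta_\perp$. Here $\vartheta_1=X\sin\tau-Y\cos\tau$, and $\vartheta_\perp$ contains the harmonics $m=3,5,\dots$. On these harmonics $\partial_\tau^2+1$ is invertible. The implicit function theorem therefore gives $\vartheta_\perp=O(\mu)$, analytic in $\mu$.

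The equation for the fundamental, divided by $\mu$, reduces at $\mu=0$ to the static form of Eq.~(\ref{env}). Wherever that static solution is nondegenerate, and in particular for small $a$, it continues analytically in $\mu$. So does the band-center gain
\begin{equation}
g=\langle(X+iY)e^{-i\psi}\rangle_\psi/a-1=g_{(0)}+g_{(2)}a^2+\cdots.
\end{equation}
The coefficient $g_{(2)}$ also gives the $2\omega_1-\omega_2$ product of closely spaced tones.

Because $w$ is odd, the map $\vartheta(\tau)\to-\vartheta(-\tau)$ sends solutions for $(\mu,b_0)$ to solutions for $(-\mu,-b_0)$, with $Y\to-Y$. Hence
\begin{equation}
g(-\mu,-b_0)=g(\mu,b_0)^*.\label{sym}
\end{equation}
For $b_0=0$, the power gain $|g|^2$ is even in $\mu$ and has no correction of order $1/Q$.

At $\mu=0$, the real part of $g_{(2)}$ is a nonzero multiple of $b_2-b_2^\star$. The offset adds $\rho b_0r^4/16$ to $h$, and Eq.~(\ref{phase}) gives $\varphi_s=-\rho(1+\rho^2)b_0\alpha^2/4$. The imaginary part of $g_{(2)}$ is thus a nonzero multiple of $b_0$. The map $(b_2,b_0)\mapsto g_{(2)}$ has an invertible Jacobian, so $g_{(2)}=0$ has a solution for all sufficiently small $\mu$. By Eq.~(\ref{sym}), it satisfies $b_2=b_2^\star+O(Q^{-2})$ and $b_0=O(Q^{-1})$.

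Finally, we estimate the residual for $N=2$ and $b_0=0$. Let $f_m$ be the $m$th harmonic of $w\sin\vartheta_1$. To first order, $\vartheta_\perp=\mu\sum_{m\ge3}f_m/(1-m^2)$, which adds $\mu\sum_{m\ge3}\langle f_m^2\rangle/(m^2-1)$ to $h$. For $\rho\to1$ and $b_2\to2$, through order $r^4$,
\begin{align}
2\langle f_3^2\rangle&=(1-r^2/4)(X^2+9Y^2),\nonumber\\
2\langle f_5^2\rangle&=4r^2-r^4+(X^4-Y^4)/6,
\end{align}
and the higher harmonics do not contribute. The added term is
\begin{equation}
\mu\left[\frac{7X^2+31Y^2}{48}-\frac{19X^4}{576}-\frac{19X^2Y^2}{96}+\cdots\right].
\end{equation}
Its quadratic part shifts $\Theta$ to $-7\mu/24$ at high gain. In Eq.~(\ref{phase}), its quartic part then contributes $38\mu A^2/384$ to $\varphi_s$, and $h_4$ at the shifted $\Theta$ contributes $-7\mu A^2/384$. The relative distortion of the sinusoidal LPA is $A^2/32\kappa$. The ratio of the two distortions is $31\kappa/12Q$, to leading order in $1/Q$ and then in $\kappa$.

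\end{document}
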